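\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\Qbar}{\overline{\Q}_\ell}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\bs}{\backslash}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Hecke operators with small multiplicities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every eigenvalue of the Hecke operator $T_p$ on cusp forms of
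level $N=M\ell^m$ has multiplicity $O(\sqrt{N})$ as $m\to\infty$, and that the
exponent $1/2$ is optimal. We also save a power in the eigenvalue
multiplicities of the Lubotzky--Phillips--Sarnak graphs of prime power level.
\end{abstract}
\maketitle

\section{Introduction}

Let $S_k(N)$ be the space of cusp forms of even weight $k\ge 2$ for
$\Gamma_0(N)$. Its dimension is roughly $kN$. For a prime $p\nmid N$ the Hecke
operator $T_p$ is diagonalizable on this space. Serre \cite{Serre} proved that,
as $kN$ grows, its normalized eigenvalues equidistribute with respect to a
measure without atoms. So no eigenvalue accounts for a positive proportion of
the space. Murty and Sinha \cite{MS} made this effective: for fixed $p$, every
eigenvalue has multiplicity
\begin{equation}\label{eqn:log}
 O\left(\frac{\dim S_k(N)}{\log kN}\right).
\end{equation}
It is an open problem to replace the logarithm in (\ref{eqn:log}) by a power of
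the level\footnote{The proof of (\ref{eqn:log}) uses the traces of $T_p^j$,
which are controlled only for $j=O(\log kN)$. The same obstacle appears for a
regular graph $X$ of logarithmic girth, where counting closed walks bounds the
multiplicities by $O(|X|/\log|X|)$.}.

These multiplicities have several meanings. We mention two:
\begin{itemize}
\item For $k=2$ they govern the orders of the zeros of the zeta function of the
curve $X_0(N)$ over $\F_p$.
\item For suitable $N$ they govern the multiplicities in the spectra of the
Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}.
\end{itemize}
The improvements on (\ref{eqn:log}) that we know of concern somewhat different
questions. Sarnak and Zubrilina \cite{SZ} save more than a logarithm when the
eigenvalues at many primes are prescribed simultaneously. Calegari and Sardari
\cite{CS} treat the eigenvalue $0$ when the level is fixed and the weight varies.

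Here we determine the correct exponent when the level grows through the powers
of one prime.

\begin{definition}
We denote by $m_p(k,N)$ the largest multiplicity of an eigenvalue of $T_p$ on
$S_k(N)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p$ and $\ell$ be distinct primes.
\begin{enumerate}
\item\label{itm:upper}
For every $M$ prime to $p\ell$ there is a constant $C=C(p,\ell,M)$ such that
\[
 m_p(k,N)\le C\,k\,\sqrt{N}
\]
for all even $k\ge2$ and all $N=M\ell^m$, $m\ge 0$.
\item\label{itm:lower}
There are an $M$ prime to $p\ell$ and a constant $c>0$ such that
$m_p(k,N)\ge c\sqrt N$ for all even $k\ge 2$ and all $N=M\ell^m$.
\end{enumerate}
\end{theorem}

In section \ref{sec:concrete} we obtain similar bounds for explicit towers of
Ramanujan graphs. Every eigenvalue of an LPS graph $X$ of level $\ell^n$ has
multiplicity $O(|X|^{2/3})$, and every eigenvalue of its quotient $X'$ by a
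Cartan or a Borel subgroup has multiplicity $O(|X'|^{1/2})$.

We use the trace formula only through Serre's qualitative theorem. The saving
comes from the action of $PGL_2(\Z_\ell)$ on the tower of modular curves, which
commutes with $T_p$. By a theorem of Harris \cite{Harris}, the coinvariants of a
torsion module over an Iwasawa algebra grow more slowly than the index, by a
power. Calegari and Emerton \cite{CE}, Marshall \cite{Marshall}, and Bergeron,
Linnell, L\"uck and Sauer \cite{BLLS} have used this principle to bound Betti
numbers. In our situation it applies to one eigenvalue $\lambda$ at a time, with
a constant depending on $\lambda$. This does not bound $m_p(k,N)$, because new
eigenvalues appear as the level grows. Our main step, proposition
\ref{prop:uniform}, is a version of Harris' theorem that is uniform in
$\lambda$. We then descend from principal level $\ell^n$ to
$\Gamma_0(\ell^{2n})$ by twisting, and lose nothing in doing so.

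\medskip\noindent{\bf Remark:}
We do not solve the problem for arbitrary $N$. We have no control on the
dependence of $C$ on $\ell$ and $M$, so the theorem says nothing about prime
levels. We also make no claim that the factor $k$ is optimal.

\section{Review}

\subsection{Iwasawa algebras}\label{sec:iwasawa}
Let $K$ be a uniform pro-$\ell$ group of dimension $D$, with topological
generators $g_1,\ldots,g_D$. The subgroup $K_n=K^{\ell^n}$ is normal of index
$\ell^{Dn}$ and is again uniform. Put $\Lambda=\Z_\ell[[K]]$. For a finite
extension $E/\Q_\ell$, with ring of integers $\cO$ and residue field $F$, put
$\Lambda_\cO=\cO[[K]]$ and $\Omega=F[[K]]$. We need three facts, due to Lazard
\cite{Lazard} (for the first two see also \cite[Chapter 7]{DDMS}).
\begin{enumerate}
\item\label{itm:domain}
$\Lambda_\cO$ is a left and right Noetherian domain. In particular it has a skew
field of fractions, in which any finite set has a common denominator on either
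side.
\item\label{itm:graded}
The powers of the augmentation ideal $I\subset\Omega$ have zero intersection.
The associated graded ring is the polynomial ring $F[x_1,\ldots,x_D]$, where
$x_i$ is the symbol of $g_i-1$.
\item\label{itm:resolution}
The trivial module $\Z_\ell$ has a free resolution over $\Lambda$ whose $i$-th
term has rank $\binom{D}{i}$.
\end{enumerate}

\begin{definition}
An element $d\in\Lambda_\cO$ is {\it primitive} if its image $\bar d\in\Omega$
is non-zero. Its {\it order} is then the largest $e$ with $\bar d\in I^e$.
\end{definition}

Every non-zero element of $\Lambda_\cO[1/\ell]$ is a scalar multiple of a
primitive one. By a {\it lattice} we mean a continuous representation of $K$ on
a free $\Z_\ell$-module of finite rank. Tensor products with lattices carry the
diagonal action, and a subscript $K_n$ denotes coinvariants. The following
estimate underlies Harris' theorem. We recall its proof because we need the
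constant.

\begin{lemma}\label{lem:harris}
If $d$ is primitive of order $e$ and $V$ is a lattice, then
\[
 \rk_\cO\big((\Lambda_\cO/\Lambda_\cO d)\otimes V\big)_{K_n}
 \le e\,\rk (V)\,\ell^{(D-1)n}.
\]
\end{lemma}
\begin{proof}
The rank is at most the dimension of the reduction
$((\Omega/\Omega\bar d)\otimes V/\ell V)_{K_n}$. Since $K$ is pro-$\ell$, all
composition factors of $V/\ell V$ are trivial. Taking coinvariants is right
exact, so we may assume that $V=\Z_\ell$.

Now $(\Omega/\Omega\bar d)_{K_n}$ is the quotient of $\Omega$ by an open left
ideal containing $\bar d$ and the elements
$g_i^{\ell^n}-1=(g_i-1)^{\ell^n}$. By \ref{sec:iwasawa}(\ref{itm:graded}) its
dimension is at most that of
$F[x_1,\ldots,x_D]/(f,x_1^{\ell^n},\ldots,x_D^{\ell^n})$, where the symbol $f$
of $\bar d$ is a non-zero form of degree $e$. Let $x_1^{a_1}\cdots x_D^{a_D}$ be
the leading monomial of $f$ in some monomial order. The last quotient is spanned
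by the monomials that have all exponents below $\ell^n$ and are not divisible by
this one. There are at most $\sum_i a_i\ell^{(D-1)n}=e\ell^{(D-1)n}$ of them.
\end{proof}

\subsection{A tower of modular curves}\label{sec:tower}
Fix $p,\ell,M$ as in theorem \ref{thm:main}, and an isomorphism
$\Qbar\cong\C$. Let $G=PGL_2$. For $n\ge2$ let $K(n)$ be the image of
$1+\ell^nM_2(\Z_\ell)$ in $G(\Q_\ell)$. Let $U$ be the usual level subgroup of
type $\Gamma_0(M)$ at the primes other than $\ell$, and put
\[
 Y_n=G(\Q)\bs\big((\C\setminus\R)\times G(\A_f)\big)/U K(n).
\]
Let $S_k(Y_n)$ be the space of holomorphic cusp forms of weight $k$ on $Y_n$,
and let $S_k(N,\psi)$ be the classical space with character $\psi$. The
following facts are standard (see \cite{Shimura,Emerton}).
\begin{enumerate}
\item\label{itm:cover}
$K=K(2)$ is uniform of dimension $3$, and $K_n=K(n+2)$. As $K$ is torsion free,
$Y_n\to Y_2$ is a regular covering with group $K/K(n)$. Each $Y_n$ is a union of
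at most four non-compact Riemann surfaces, with $O(\ell^{2n})$ cusps in all. The
correspondence $T_p$ commutes with the covering maps and with the action of $K$.
\item\label{itm:ES}
Choose a lattice $V_k$ in the representation
$\Sym^{k-2}\otimes\det^{1-k/2}$ of $K$, and let $\cV_k$ be the associated local
system. By the Eichler--Shimura isomorphism, $H_1(Y_n,\cV_k)\otimes\Qbar$ is the
sum of two copies of $S_k(Y_n)$ and an Eisenstein part, whose dimension is at
most the number of cusps. This decomposition respects $T_p$, up to the
normalizing factor $p^{1-k/2}$.
\item\label{itm:twist}
There is an isomorphism
\begin{equation}\label{eqn:twist}
 S_k(Y_n)\cong\bigoplus_{\chi \bmod \ell^n} S_k(M\ell^{2n},\chi^2),
\end{equation}
under which $T_p$ acts on the summand of $\chi$ as $\chi(p)^{-1}T_p$.
\end{enumerate}
To see (\ref{itm:twist}), recall that $K(n)$ is the pointwise stabilizer of a
ball of radius $n$ in the Bruhat--Tits tree of $G(\Q_\ell)$. The pointwise
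stabilizer of a diameter of this ball contains $K(n)$ as a normal subgroup, with
quotient $(\Z/\ell^n\Z)^*$. Like the stabilizer of any path of length $2n$, it
is conjugate to the level subgroup of type $\Gamma_0(\ell^{2n})$. Decomposing
$S_k(Y_n)$ under the characters of the quotient, and multiplying each piece by
the corresponding character of the determinant, gives (\ref{eqn:twist}).

\subsection{Equidistribution}
We use Serre's theorem in its version with characters.

\begin{theorem}[Serre \cite{Serre}]\label{thm:serre}
Let $N_i\to\infty$ be prime to $p$, and let $\chi_i$ be a Dirichlet character
modulo $N_i$. Then the eigenvalues of $\chi_i(p)^{-1}T_p$ on
$S_2(N_i,\chi_i^2)$ equidistribute in $[-2\sqrt p,2\sqrt p]$ with respect to a
fixed measure without atoms.
\end{theorem}

Let $\mu_{k,n}(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of
$T_p$ on $S_k(Y_n)$. There are fewer than $\ell^n$ summands in
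(\ref{eqn:twist}), and for $k=2$ each has dimension $O(\ell^{2n})$. The
characters in theorem \ref{thm:serre} are arbitrary, so the convergence is
uniform over these summands. Therefore
\begin{equation}\label{eqn:soft}
 \mu_{2,n}(\lambda)=o(\ell^{3n})\qquad\text{for each fixed }\lambda .
\end{equation}

\section{Bounding all multiplicities at once}

We begin in the generality of section \ref{sec:iwasawa}. Let $H$ be a finitely
generated $\Lambda$-module and $T$ an endomorphism of $H$. For a lattice $V$ and
$\lambda\in\Qbar$, let $c_n(\lambda,V)$ be the dimension of the cokernel of
$T-\lambda$ on the finite dimensional space $(H\otimes V)_{K_n}\otimes\Qbar$.

\begin{proposition}\label{prop:uniform}
Suppose that $c_n(\lambda,\Z_\ell)=o(\ell^{Dn})$ for each fixed $\lambda$. Then
there is a constant $C$ such that
\[
 c_n(\lambda,V)\le C\,\rk(V)\,\ell^{(D-1)n}
\]
for all $\lambda\in\Qbar$, all $n$ and all lattices $V$.
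\end{proposition}
\begin{proof}
Let $h_1,\ldots,h_r$ generate $H$. Given $\lambda$, put $E=\Q_\ell(\lambda)$ and
\[
 H_\lambda=(H\otimes E)/(T-\lambda)(H\otimes E).
\]
By right exactness, $c_n(\lambda,V)=\dim_E(H_\lambda\otimes V)_{K_n}$. Suppose
that the image of each $h_i$ in $H_\lambda$ is killed by a primitive element
$d_i\in\Lambda_\cO$ of order at most $e$. Then $H_\lambda$ is a quotient of
$\bigoplus_i(\Lambda_\cO/\Lambda_\cO d_i)[1/\ell]$, and lemma \ref{lem:harris}
gives
\[
 c_n(\lambda,V)\le r e\,\rk(V)\,\ell^{(D-1)n}.
\]
So it is enough to find such elements, with $e$ independent of $\lambda$.

We first do this for all but finitely many $\lambda$. Since $H$ is Noetherian,
the submodules generated by $h_i,Th_i,\ldots,T^jh_i$ stabilize as $j$ grows.
Hence there are $s\ge1$ and $a_{ij}\in\Lambda$ with
\[
 T^sh_i=\sum_{j<s}a_{ij}T^jh_i \qquad (1\le i\le r).
\]
The operator $T$ acts on $H_\lambda$ as the scalar $\lambda$, so the image of
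$h_i$ is killed by
\[
 P_i(\lambda)=\lambda^s-\sum_{j<s}a_{ij}\lambda^j\in\Lambda_\cO[1/\ell].
\]
The augmentation of $P_i(\lambda)$ is a monic polynomial in $\lambda$. Thus,
outside a finite set $Z\subset\Qbar$, all the $P_i(\lambda)$ are non-zero.

Let $W$ be the intersection of $\Lambda$ with the $\Q_\ell$-span of $1$ and the
$a_{ij}$. It is a $\Z_\ell$-submodule of a finite dimensional vector space and
contains no line, so it is finitely generated. As $\Lambda/W$ is torsion free,
$W/\ell W$ is a finite dimensional subspace of $\F_\ell[[K]]$. By
\ref{sec:iwasawa}(\ref{itm:graded}) there is an $e$ such that this subspace
meets $I^{e+1}$ trivially. The same $e$ works after any extension of the residue
field.

For $\lambda\notin Z$, the element $P_i(\lambda)$ is a non-zero vector of
$W\otimes E$. Some scalar multiple $d_i$ of it lies in $W\otimes\cO$ and has
non-zero image in $(W/\ell W)\otimes F$. This $d_i$ is primitive of order at
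most $e$, as required.

Now let $\lambda\in Z$. As $Z$ is finite, we need only show that the image of
each $h_i$ in $H_\lambda$ is killed by some non-zero element of $\Lambda_\cO$.
Suppose not. By \ref{sec:iwasawa}(\ref{itm:domain}), $H_\lambda$ then admits a
non-zero homomorphism to the skew field of fractions of $\Lambda_\cO$. Clearing
denominators on the right, we get a non-zero homomorphism
$H_\lambda\to\Lambda_\cO[1/\ell]$. Its image contains a primitive element $d$,
of order $e'$ say. The induced map $(H_\lambda)_{K_n}\to E[K/K_n]$ has image
containing $E[K/K_n]d$, so by lemma \ref{lem:harris}
\[
 c_n(\lambda,\Z_\ell)\ge \ell^{Dn}-e'\ell^{(D-1)n}.
\]
This contradicts the hypothesis.
\end{proof}

We apply this to the tower of section \ref{sec:tower}, with $K=K(2)$, $D=3$,
$T=T_p$ and
\[
 H=\varprojlim_n H_1(Y_n,\Z_\ell).
\]
This is the completed homology of \cite{Emerton,CE}. We recall how it compares
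with the homology at finite level. Retract $Y_2$ onto a finite graph and lift
the graph to every $Y_n$. The inverse limits of the chain groups are free
$\Lambda$-modules $C_1,C_0$ of finite rank, and we have an exact sequence
\[
 0\to H\to C_1\to C_0\to H'\to 0,\qquad H'=\varprojlim_n H_0(Y_n,\Z_\ell).
\]
In particular $H$ is finitely generated. By \ref{sec:tower}(\ref{itm:cover}),
$H'$ is free over $\Z_\ell$ of rank at most $4$. The modules $C_i\otimes V_k$
are free over $\Lambda$, and their $K(n)$-coinvariants are the chain groups of
the lifted graph with coefficients in $\cV_k$. We obtain the Hochschild--Serre
exact sequence
\begin{multline}\label{eqn:HS}
 H_2(K(n),H'\otimes V_k)\to (H\otimes V_k)_{K(n)}\to H_1(Y_n,\cV_k)\\
 \to H_1(K(n),H'\otimes V_k)\to 0 ,
\end{multline}
whose middle map commutes with $T_p$. By
\ref{sec:iwasawa}(\ref{itm:resolution}), applied to $K(n)$, the two outer terms
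have rank at most $12(k-1)$.

Take first $k=2$, so that $V_2=\Z_\ell$. By (\ref{eqn:HS}),
\ref{sec:tower}(\ref{itm:ES}) and (\ref{eqn:soft}), for each fixed $\lambda$,
\[
 c_{n-2}(\lambda,\Z_\ell)\le 2\mu_{2,n}(\lambda)+O(\ell^{2n})=o(\ell^{3n}).
\]
So the hypothesis of proposition \ref{prop:uniform} holds. Now use its
conclusion with $V=V_k$, together with (\ref{eqn:HS}) and
\ref{sec:tower}(\ref{itm:ES}). We get
\begin{equation}\label{eqn:principal}
 \mu_{k,n}(\lambda)\le c_{n-2}(p^{1-k/2}\lambda,V_k)+12(k-1)\le C_1k\,\ell^{2n}.
\end{equation}
Here and below the constants $C_i$ with $i\ge1$ in inequalities depend only on
$p$, $\ell$ and $M$.

It remains to descend to $\Gamma_0$. Let $\nu_j(\lambda)$ be the number of
newforms $f=\sum a_t(f)q^t$ of weight $k$, trivial character and level dividing
$M\ell^j$, such that $a_p(f)=\lambda$. Let $f$ be counted by
$\nu_{2n}(\lambda)$, with $n\ge2$, and let $\chi$ be a character modulo
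$\ell^n$. The twist $\sum\chi(t)a_t(f)q^t$ is a non-zero element of
$S_k(M\ell^{2n},\chi^2)$ (see \cite[Proposition 3.64]{Shimura}), and it is an
eigenvector of $\chi(p)^{-1}T_p$ with eigenvalue $\lambda$. For fixed $\chi$,
the twists of distinct newforms are linearly independent, by strong multiplicity
one. Hence $\lambda$ has multiplicity at least $\nu_{2n}(\lambda)$ in every one
of the $\ell^{n-1}(\ell-1)$ summands of (\ref{eqn:twist}). Comparing with
(\ref{eqn:principal}) gives $\nu_{2n}(\lambda)\le 2C_1k\,\ell^{n}$. Since
$\nu_j$ increases with $j$,
\begin{equation}\label{eqn:new}
 \nu_j(\lambda)\le C_2k\,\ell^{j/2}\qquad\text{for all } j\ge0
 \text{ and all }\lambda .
\end{equation}

Finally, consider a newform of level dividing $M\ell^m$ whose level is exactly
divisible by $\ell^j$. It contributes at most $\tau(M)(m-j+1)$ dimensions to
$S_k(M\ell^m)$, where $\tau(M)$ is the number of divisors of $M$. So the
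multiplicity of any $\lambda$ on $S_k(M\ell^m)$ is at most
\begin{equation}\label{eqn:old}
 \tau(M)\sum_{j=0}^m(m-j+1)\,C_2k\,\ell^{j/2}\le C_3k\,\ell^{m/2}.
\end{equation}
This proves theorem \ref{thm:main}(\ref{itm:upper}). \qed

\section{Explicit examples}\label{sec:concrete}

The lower bound comes from Hecke's forms with complex multiplication.

\begin{proof}[Proof of theorem \ref{thm:main}(\ref{itm:lower})]
By Dirichlet's theorem there is a prime $\Delta\equiv3 \pmod 4$, different from
$3$, $p$ and $\ell$, such that $p$ is inert in $L=\Q(\sqrt{-\Delta})$. Put
$M=\Delta^2$. Let $\epsilon$ be the quadratic character of
$(\cO_L/\sqrt{-\Delta})^*$. The units of $L$ are $\pm1$, and $\epsilon(-1)=-1$.
As $k$ is even, there is a Hecke character $\psi$ with
$\psi((\alpha))=\epsilon(\alpha)\alpha^{k-1}$.

Let $j=\lfloor m/2\rfloor$, and let $\rho$ be a character of the ring class
group of $L$ of conductor $\ell^j$. The series
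\[
 \theta_\rho=\sum_{(\mathfrak a,\Delta\ell^j)=1}
 \psi\rho(\mathfrak a)\,q^{N\mathfrak a}
\]
is a cusp form of weight $k$, trivial character and level $M\ell^{2j}$, and it
is an eigenform away from the level (see \cite[\S4.8]{Miyake}). There is no
ideal of norm $p$, so $T_p\theta_\rho=0$. The Hecke eigenvalues of $\theta_\rho$
determine $\psi\rho$ up to conjugation of $L$, and conjugation changes the
infinity type. Therefore the $\theta_\rho$ are linearly independent. The ring
class group has at least $\ell^j/2$ elements, so $0$ has multiplicity at least
$\ell^{j}/2\ge c\sqrt{M\ell^m}$ on $S_k(M\ell^m)$.
\end{proof}

We turn to graphs. Assume that $p\equiv\ell\equiv1\pmod4$. Let $S$ be the set of
the $p+1$ integral Hamilton quaternions $x_0+x_1i+x_2j+x_3k$ of norm $p$ with
$x_0$ positive and odd. Modulo scalars, $S$ consists of a free basis of a free
group $\Gamma$ together with the inverses. A choice of $\sqrt{-1}\in\Z_\ell$
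embeds $\Gamma$ in $PGL_2(\Z_\ell)$. Its image $L(n)$ modulo $\ell^n$ is
$PSL_2(\Z/\ell^n\Z)$ or $PGL_2(\Z/\ell^n\Z)$ (see \cite[\S7.4]{Lubotzky}).

The Cayley graphs of the groups $L(n)$ are the LPS graphs of level $\ell^n$. Let
$A(n)$ and $B(n)$ be the diagonal and the upper triangular subgroups of $L(n)$.
The Schreier graphs with respect to these subgroups are the Ramanujan graphs of
girth $1$ constructed by Glasner \cite{Glasner}.

\begin{theorem}\label{thm:graphs}
There is a constant $C=C(p,\ell)$ such that, for all $n$:
\begin{enumerate}
\item every eigenvalue of the Cayley graph $X$ of $(L(n),S)$ has multiplicity at
most $C|X|^{2/3}$;
\item every eigenvalue of the Schreier graph $X'$ of $(L(n),A(n),S)$ or of
$(L(n),B(n),S)$ has multiplicity at most $C|X'|^{1/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The closure $\overline\Gamma$ of $\Gamma$ contains $K=K(2)$ with finite index.
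Let $H=\Z_\ell[[\overline\Gamma]]$, viewed as a left $\Lambda$-module, and let
$T$ be right multiplication by $\sum_{s\in S}s$. For $n\ge2$ we have
$H_{K(n)}=\Z_\ell[L(n)]$, and $T$ induces the adjacency operator of $X$. The
girth of $X$ tends to infinity with $n$, because $\Gamma$ embeds in
$\overline\Gamma$. By McKay's theorem \cite{McKay} the spectrum of $X$ then
equidistributes with respect to a measure without atoms. So proposition
\ref{prop:uniform} applies and bounds all multiplicities by $O(\ell^{2n})$.
Since $|X|\asymp\ell^{3n}$, the first claim follows.

For the second claim we use the description in \cite{Glasner}. The preimages of
$A(n)$ and $B(n)$ in $\Gamma$ are the pointwise stabilizers of paths, of lengths
$m=2n$ and $m=n$ respectively, in the Bruhat--Tits tree of $PGL_2(\Q_\ell)$. In
both cases $|X'|\asymp\ell^m$. Functions on $X'$ are thus automorphic forms on
the projective unit group of the Hamilton quaternions, with a fixed level at $2$
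and a level at $\ell$ conjugate to that of $\Gamma_0(\ell^m)$. The adjacency
operator is $T_p$.

One dimensional automorphic representations give only the eigenvalues
$\pm(p+1)$, and these have multiplicity at most one because $X'$ is connected.
By the Jacquet--Langlands correspondence \cite{JL}, the other representations
correspond injectively to newforms of weight $2$, trivial character and level
dividing $2^a\ell^m$, with $a$ fixed. A newform whose level is exactly divisible
by $\ell^j$ contributes $O(m-j+1)$ dimensions. By (\ref{eqn:new}), summing as in
(\ref{eqn:old}), every multiplicity is $O(\ell^{m/2})$.
\end{proof}

\section{Remarks and open questions}
\begin{itemize}
\item
By the Eichler--Shimura relation, the eigenvalues of Frobenius on $X_0(N)$ over
$\F_p$ are the roots of $x^2-\lambda x+p$, where $\lambda$ runs over the
spectrum of $T_p$ on $S_2(N)$. So along the tower $X_0(M\ell^m)$, every zero of
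the zeta function has order $O(\sqrt g)$, where $g$ is the genus. By theorem
\ref{thm:main}(\ref{itm:lower}) this cannot be improved in general.

\item
Serre \cite{Serre} observed that equidistribution forces most eigenvalues of
$T_p$ to have large degree over $\Q$. The bound (\ref{eqn:log}) yields degrees
of size $\sqrt{\log\log N}$, see \cite{MS}. In our towers one logarithm
disappears.

\begin{corollary}
Fix $p,\ell,M,k$ and $\varepsilon>0$, and let $N=M\ell^m$. There is a $c>0$ such
that all but $O(N^{1/2+\varepsilon})$ eigenvalues of $T_p$ on $S_k(N)$, counted
with multiplicity, have degree at least $c\sqrt{\log N}$ over $\Q$.
\end{corollary}
\begin{proof}
The eigenvalues are algebraic integers, and all their conjugates are bounded in
terms of $p$ and $k$. Bounding the coefficients of the minimal polynomial, we
see that there are at most $e^{C_4d^2}$ such integers of degree at most $d$.
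Take $C_4d^2=\varepsilon\log N$ and apply theorem \ref{thm:main}.
\end{proof}

\item
The large eigenspaces in section \ref{sec:concrete} all belong to the eigenvalue
$0$ and come from complex multiplication. Our proof does not distinguish these
forms from the others. This leaves the following question.

\begin{question}
For fixed $p,\ell,M$ and $k$, is every non-zero eigenvalue of $T_p$ on the new
subspace of $S_k(M\ell^m)$ of multiplicity $O(\ell^{\varepsilon m})$, for every
$\varepsilon>0$?
\end{question}
\end{itemize}

\end{document}
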